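\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\ld{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\BR{\mathbb{R}}
\newcommand\BE{\mathbb{E}}
\newcommand\CA{\mathcal{A}}
\newcommand\CQ{\mathcal{Q}}
\newcommand\CU{\mathcal{U}}
\newcommand\dd{{\mathrm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\esssup}{ess\,sup}

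\begin{document}

\title{Area-Minimizing Thresholds for Minimal Graphs\\in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Tsai--Wang and Chen--Lien, a minimal graph of rank $r$ with two-dilation at most $1/(r-1)$ is area-minimizing, and the Lawson--Osserman conjecture holds in the same range. We go beyond this bound. The optimal two-dilation bound for minimizing area among graphs is shown to be the positive root of $K(1+K)^{r-2}=1$, which is asymptotic to $(\log r)/r$. Above it we construct distance-decreasing minimal graphs that do not minimize, and hence admit no calibration. For minimizing area among all integral currents, we prove that the optimal bound on the slope is asymptotic to $\sqrt{(\log r)/r}$. Finally, we confirm the Lawson--Osserman conjecture when the two-dilation is at most $\vep/\sqrt{r-1}$, with $\vep$ an absolute constant and no restriction on the slope. For large $r$ this range is out of reach of any calibration.
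\end{abstract}

\maketitle

\section{Introduction}

Whether a given minimal submanifold minimizes area is a basic question, and the usual way to answer it is to exhibit a calibration \cite{HL}. A minimal graph of codimension one over a domain $\Om$ is always calibrated in the cylinder over $\Om$. In higher codimension, Lawson and Osserman \cite{LO} showed that a minimal graph can even be unstable. One therefore looks for conditions on the singular values $\ld_1\geq\ld_2\geq\cdots$ of the differential of the defining map $F:\Om\subset\BR^n\to\BR^m$. We call $\ld_1$ the \emph{slope} and $\ld_1\ld_2$ the \emph{$2$-dilation}. Stability criteria of this kind are given in \cite{LW, LT}.

Let $r\geq2$ be an upper bound for the rank of $\dd F$. Tsai and Wang \cite{TW} attached to each minimal graph a closed form $\Theta(F)$. They proved that it is a calibration if the $2$-dilation is at most $1/(r-1)^2$, or at most a small multiple of $1/(r-1)$. Chen and Lien \cite{CL} then showed that $\Theta(F)$ has comass one exactly when $\sum_j\ld_j^2/(1+\ld_j^2)\leq1$. The best $2$-dilation bound obtainable in this way is $1/(r-1)$. These results do not say how large the $2$-dilation of a minimal graph can be before it stops minimizing, or whether the bound has to depend on $r$ at all.

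In this paper we show that the answer is governed by the flux of the minimal graph system. For $X\in\BR^{m\times n}$, write $\|X\|$ for the operator norm and $|X|$ for the Hilbert--Schmidt norm. The area integrand and the \emph{flux} are
\[
 \CA(X)=\sqrt{\det(I+X^TX)}\quad\text{and}\quad Y(X)=D\CA(X)=\CA(X)\,X(I+X^TX)^{-1}~.
\]

\begin{defn}
A locally Lipschitz map $F:\Om\to\BR^m$ is a \emph{weak solution of the minimal graph system} if the rows of $Y(\dd F)$ are divergence-free in the sense of distributions. If $F$ is also smooth, its graph $\Sigma$ is a \emph{minimal graph}.
\end{defn}

\begin{defn}
We say that $F$ \emph{minimizes among graphs} if $\int_\Om\bigl(\CA(\dd F+\dd\psi)-\CA(\dd F)\bigr)\geq0$ for every Lipschitz $\psi$ with compact support in $\Om$. We say that $\Sigma$ is \emph{area-minimizing} if, for every open $U\Subset\Om$ and every integral $n$-cycle $Z$ with compact support in $U\times\BR^m$, the mass of $\Sigma+Z$ over $U$ is at least that of $\Sigma$.
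\end{defn}

A graph calibrated in $\Om\times\BR^m$ is area-minimizing, and an area-minimizing graph minimizes among graphs. Let $K_r$ be the positive root of
\begin{equation}\label{eqn:Kr}
 K(1+K)^{r-2}=1~.
\end{equation}
Thus $K_2=1$ and $K_3=(\sqrt5-1)/2$. One has $K_r>1/(r-1)$ for every $r\geq3$, and $K_r\sim(\log r)/r$. Our first two theorems identify $K_r$ as an exact threshold.

\begin{thm}\label{thm:graphs}
Let $F$ be a weak solution with $\|Y(\dd F)\|\leq1$ almost everywhere. Then $F$ minimizes among graphs and is smooth. The hypothesis holds if $\rank\dd F\leq r$ and $\ld_1\ld_2\leq K_r$ almost everywhere.
\end{thm}

\begin{thm}\label{thm:example}
For every $r\geq3$ and $K>K_r$, there are a bounded domain $\Om\subset\BR^r$ and a smooth solution $F:\overline\Om\to\BR^{r+1}$ with $\ld_1^2<K$ that does not minimize among graphs.
\end{thm}

In particular, from rank three on, an area-decreasing or even distance-decreasing minimal graph need not be calibrated by any form.

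A general integral current may have negatively oriented sheets, and these are the reason for the condition of Chen and Lien. We handle them by replacing the current with a single graph.

\begin{thm}\label{thm:currents}
Let $r\geq3$. A minimal graph with $\rank\dd F\leq r$ and $\|Y(\dd F)\|\leq1/(20\log r)$ is area-minimizing.
\end{thm}

\begin{cor}\label{cor:threshold}
For all large $r$, a minimal graph of rank at most $r$ is area-minimizing if
\[
 \ld_1\ld_2\leq\frac{\log r-4\log\log r}{r}\quad\text{and}\quad\ld_1\leq\frac1{30\log r}~.
\]
Let $L_r$ be the supremum of all $L$ such that every minimal graph of rank at most $r$ and slope at most $L$ is area-minimizing. Then $\log r-4\log\log r\leq rL_r^2\leq\log r$ for all large $r$.
\end{cor}

For comparison, \cite{CL} gives $L_r^2\geq1/(r-1)$.

Lawson and Osserman conjectured that the graph of every weak solution is stationary \cite[Conjecture 2.1]{LO}. Hirsch, Mooney and Tione \cite{HMT} proved this for $n=2$. They also observed that it holds in all dimensions when $\dd F$ stays close to a bounded set of rank-one matrices. Dimler \cite{Dimler} proved it under an invariance assumption. The calibrations of \cite{TW, CL} give it for $\ld_1\ld_2\leq1/(r-1)$. By Theorem~\ref{thm:example}, no argument that proves the minimizing property can pass $K_r$. We reach the order $r^{-1/2}$ by a different method.

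\begin{thm}\label{thm:LO}
There is an absolute constant $\vep>0$ with the following property. If a weak solution $F:\Om\subset\BR^n\to\BR^m$ satisfies
\begin{equation}\label{eqn:class}
 \ld_1^2\sum_{j\geq2}\ld_j^2\leq\vep^2
\end{equation}
almost everywhere, then $F$ is smooth and its graph is stationary. In particular, the Lawson--Osserman conjecture holds when $\rank\dd F\leq r$ and $\ld_1\ld_2\leq\vep/\sqrt{r-1}$.
\end{thm}

Two questions are left open. We do not know whether the slope assumption in Corollary~\ref{cor:threshold} can be dropped; without it, the optimal $2$-dilation bound for all integral currents lies between $1/(r-1)$ and $K_r$. We also do not settle the Lawson--Osserman conjecture in general, or even for all area-decreasing maps.

Section~\ref{sec:flux} studies the flux and proves Theorem~\ref{thm:graphs}. Section~\ref{sec:mass} proves Theorem~\ref{thm:currents} and its corollary. The examples are built in Section~\ref{sec:example}, and Theorem~\ref{thm:LO} is proved in Section~\ref{sec:Lipschitz}.

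\section{The Flux Associated with a Graph}\label{sec:flux}

Write the singular values of $X$ as $\ld_j=\tan\theta_j$. Those of $Y(X)$ are
\begin{equation}\label{eqn:y}
 y_j=\tfrac12\CA(X)\sin2\theta_j=\sin\theta_j\prod_{k\neq j}\sec\theta_k~.
\end{equation}
In particular,
\begin{equation}\label{eqn:mu}
 y_1^2=\frac{\ld_1^2+\mu(X)}{\ld_1^2+1}~,\quad\text{where}\quad
 \mu(X)=\ld_1^2\Bigl(\prod_{j\geq2}(1+\ld_j^2)-1\Bigr)\geq\ld_1^2\sum_{j\geq2}\ld_j^2~.
\end{equation}
We record three elementary estimates. Since $\CA(X)\geq1+\sum_{j\leq r}\bigl((1+\ld_j^2)^{1/2}-1\bigr)$,
\begin{equation}\label{eqn:coercive}
 \ip{Z}{X}\leq\|Z\|\sum_{j\leq r}\ld_j\leq\|Z\|\bigl(\CA(X)+r-1\bigr)\quad\text{if }\rank Z\leq r~.
\end{equation}
For $\|X\|\leq1$,
\begin{gather}
 \tfrac14|X|^2\leq\log\CA(X)\leq\tfrac12|X|^2~,\label{eqn:log}\\
 D^2(\log\CA)(X)[H,H]=\sum_{i,j}\frac{H_{ij}^2-\ld_i\ld_jH_{ij}H_{ji}}{(1+\ld_i^2)(1+\ld_j^2)}\geq\frac{1-\ld_1^2}{(1+\ld_1^2)^2}|H|^2~.\label{eqn:Hessian}
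\end{gather}
In \eqref{eqn:Hessian}, $X$ is diagonal and the matrices are padded with zeros to be square. This convexity underlies the stability theorem of Lee and Wang \cite{LW}.

\subsection{Supporting hyperplanes of the area integrand}

\begin{lem}\label{lem:mu}
One has $\|Y(X)\|\leq1$ if and only if $\mu(X)\leq1$. In that case $\ld_1\ld_2\leq1$ and $y_1\geq y_2\geq\cdots$. These conditions hold if $\rank X\leq r$ and $\ld_1\ld_2\leq K_r$.
\end{lem}

\begin{proof}
By \eqref{eqn:mu}, $y_1\leq1$ is equivalent to $\mu\leq1$. It implies $\ld_1\ld_2\leq1$, that is, $\theta_1+\theta_2\leq\frac\pi2$, and then the $y_j$ are ordered by \eqref{eqn:y}.

For the last assertion, let $t=\max\{\ld_1^2,K_r\}$. Then $\ld_j^2\leq K_r^2/t$ for $j\geq2$, so $\mu\leq t\bigl((1+K_r^2/t)^{r-1}-1\bigr)$. The right-hand side is non-increasing in $t$, and equals $1$ at $t=K_r$ by \eqref{eqn:Kr}.
\end{proof}

\begin{prop}\label{prop:support}
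If $\|Y(X)\|\leq1$, then
\begin{equation}\label{eqn:support}
 \CA(X')\geq\CA(X)+\ip{Y(X)}{X'-X}\quad\text{for all }X'\in\BR^{m\times n}~.
\end{equation}
\end{prop}

\begin{proof}
The case $X=0$ is trivial. Since $\mu(tX)<1$ for $0<t<1$, we may assume by continuity that $0<y_1<1$. By \eqref{eqn:coercive}, $\CA-\ip{Y(X)}{\cdot}$ attains its minimum at some $X'$, and $Y(X')=Y(X)$. The minimum value $\CA(X')-\ip{Y(X')}{X'}$ depends only on the singular values of $X'$. It therefore suffices to show that these are the singular values of $X$.

For $\theta\in(0,\frac\pi2)$ and $j\geq2$, define $\theta_j(\theta)\in[0,\frac\pi4]$ by $\sin2\theta_j=(y_j/y_1)\sin2\theta$. Set
\[
 \Gamma(\theta)=\sin\theta\prod_{j\geq2}\sec\theta_j(\theta)~.
\]
By \eqref{eqn:y} and Lemma~\ref{lem:mu}, the angles of both $X$ and $X'$ have the form $(\theta,\theta_2(\theta),\ldots)$ with $\Gamma(\theta)=y_1$.

The function $\Gamma$ is continuous, and strictly increasing on $(0,\frac\pi4]$. For $\theta>\frac\pi4$, put $\ld=\tan\theta$ and $\ld_j=\tan\theta_j(\theta)\leq1/\ld$. Since $\theta_j'=\tan2\theta_j/\tan2\theta$,
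\[
 \ld\,\frac{\Gamma'}{\Gamma}=1-(\ld^2-1)\sum_{j\geq2}\frac{\ld_j^2}{1-\ld_j^2}\geq1-\ld^2\sum_{j\geq2}\ld_j^2~.
\]
By \eqref{eqn:mu}, this is positive wherever $\Gamma<1$. Thus $\Gamma$ is strictly increasing near every point where $\Gamma<1$, and it takes the value $y_1$ only once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Integrating \eqref{eqn:support} with $X=\dd F$ and $X'=\dd F+\dd\psi$ shows that $F$ minimizes among graphs. A small, compactly supported ambient deformation of a Lipschitz graph is again a Lipschitz graph, so the graph is stationary. Its $2$-dilation is at most one by Lemma~\ref{lem:mu}.

A stationary Lipschitz graph with $2$-dilation at most one is known to be smooth: its tangent cones are planes by \cite[Theorem A]{Wang} and \cite[Theorem 1.3]{JY}, and Allard's theorem \cite{Allard} applies; see the proof of \cite[Corollary 5.2]{TW}. The last assertion is contained in Lemma~\ref{lem:mu}.
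\end{proof}

\begin{rmk}
The value of $\Theta(F)$ on the graph of $X'$ is the right-hand side of \eqref{eqn:support}, with $X=\dd F$, divided by $\CA(X')$. So Proposition~\ref{prop:support} says that $\Theta(F)\leq1$ on all planes that project positively onto $\BR^n$.
\end{rmk}

\subsection{A regularity criterion}

The following standard lemma will be used twice.

\begin{lem}\label{lem:eps}
Let $\mathcal Y:\BR^{m\times n}\to\BR^{m\times n}$ be smooth, with $D\mathcal Y$ positive definite on an open set $\CU$, and let $\mathcal P\subset\CU$ be compact. Let $F\in W^{1,2}(B_1)$ solve $\dv\mathcal Y(\dd F)=0$. Suppose that for every affine map $\ell$ with $\dd\ell=P\in\CU$ and every ball $B_\rho(x)\subset B_1$,
\begin{gather}
 |\mathcal Y(\dd F)-\mathcal Y(P)-D\mathcal Y(P)(\dd F-P)|\leq C_0|\dd F-P|^2~,\label{eqn:Taylor}\\
 \int_{B_{\rho/2}(x)}|\dd F-P|^2\leq\frac{C_0}{\rho^2}\int_{B_\rho(x)}|F-\ell|^2~.\label{eqn:Cacc}
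\end{gather}
There are $\vep_0>0$ and $C$, depending only on $\mathcal Y,\CU,\mathcal P,C_0$, with the following property. If $P_0\in\mathcal P$ and the mean $E$ of $|\dd F-P_0|^2$ over $B_1$ is at most $\vep_0$, then $F$ is smooth on $B_{1/2}$ and $\|\dd F-P_0\|_{C^3(B_{1/2})}\leq C\sqrt E$.
\end{lem}

This is the blow-up argument of Evans \cite{Evans}, which we recall. Let $E(x,\rho)$ be the mean square oscillation of $\dd F$ on $B_\rho(x)$. Along any sequence for which it tends to zero, the normalized differences $F-\ell$ subconverge in $L^2$. By \eqref{eqn:Taylor}, the limit solves an elliptic system with constant coefficients. Then \eqref{eqn:Cacc} gives $E(x,\tau\rho)\leq\tau E(x,\rho)$ for a fixed small $\tau$, whenever $E(x,\rho)$ is small and the mean of $\dd F$ is near $\mathcal P$. Iteration gives a $C^{1,1/2}$ estimate, and Schauder theory gives the rest.

\section{Estimating the Mass}\label{sec:mass}

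Suppose that a competitor consists locally of the graphs of $u_1,\ldots,u_N$, with orientations $\epsilon_i=\pm1$ and $\sum_i\epsilon_i=1$. Integrating $\Theta(F)$ over it amounts to comparing $F$ with the map $\sum_i\epsilon_iu_i$, which involves the full differential of every sheet. We construct another map whose differential is nearly an average of the $\dd u_i$. The construction combines McShane's extension formula \cite{McShane} with Gaussian averaging, in the spirit of Johnson and Lindenstrauss \cite{JL}.

\subsection{Pairings}

Consider $N=2q+1$ indices, of which $q+1$ are called positive and $q$ negative. A \emph{pairing} consists of a positive index, its \emph{root}, and a partition of the other indices into $q$ pairs of opposite signs. Assign a cost to each pair of opposite signs. The cost of a pairing is the sum of the costs of its pairs.

\begin{lem}\label{lem:pairing}
One can choose, for each positive index $j$, a cheapest pairing with root $j$, so that the chosen pairings use at most $N-1$ distinct pairs in all.
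\end{lem}

\begin{proof}
Consider the transportation problem with supply $q$ at each positive index and demand $q+1$ at each negative index. Let $c_j$ be the least cost of a pairing with root $j$. A sum of pairings, one for each root, is a feasible plan, so the optimal cost is at most $\sum_jc_j$.

Take an optimal plan that is a vertex of the transportation polytope. It is integral and supported on a forest, so it uses at most $N-1$ pairs. Add one more negative index, joined once to each positive index. The result is a $(q+1)$-regular bipartite multigraph, which splits into perfect matchings by K\H{o}nig's theorem. These give one pairing for each root. Their total cost is at most $\sum_jc_j$, so each of them is cheapest.
\end{proof}

\subsection{From a chain to a graph}

Let $U\subset\BR^n$ be a bounded polyhedral open set. We call an integral polyhedral $n$-chain $T$ \emph{admissible} if it has no boundary in $U\times\BR^m$, each of its faces projects injectively to $\BR^n$, and near $\partial U$ it is the positively oriented graph of a map $F_T$.

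For such a chain, $U$ is divided into finitely many cells. Over each cell, $T$ consists of the graphs of affine maps $u_1,\ldots,u_N$, repeated according to multiplicity, with orientations $\epsilon_i$. Since $\partial T=0$, the $0$-chains $\sum_i\epsilon_i\delta_{u_i(x)}$ of adjacent cells agree on their common wall. In particular $\sum_i\epsilon_i=1$. The mass of $T$ over $U$ is $\int_U\sum_i\CA(\dd u_i)$.

\begin{prop}\label{prop:selection}
Let $T$ be admissible and $k\geq2$ an integer. There is a Lipschitz map $v:U\to\BR^m$, equal to $u_1$ on the cells where $N=1$, such that at almost every point
\[
 \dd v=\sum_{i=1}^N(t_iI+R_i)\,\dd u_i
\]
for numbers $t_i\in[-1,1]$ and $m\times m$ matrices $R_i$ with
\[
 \sum_{i=1}^N|t_i|\leq1+\frac{2(N-1)}k\quad\text{and}\quad|R_i|\leq\sqrt2+\sqrt{2\log2k}~.
\]
\end{prop}

\begin{proof}
{\textit{Step 1: the definition of $v$}.}
Let $\gamma_1,\ldots,\gamma_k$ be independent standard Gaussian vectors in $\BR^m$, and put $|z|_\gamma=\max_b|\gamma_b\cdot z|$. At a point $x$, give the pair $\{i,j\}$ the cost $|u_i(x)-u_j(x)|_\gamma$. For $a=1,\ldots,k$, set
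\begin{equation}\label{eqn:va}
 v_a(x)=\max_{\text{pairings}}\bigl(\gamma_a\cdot u_{\text{root}}(x)-\text{cost}\bigr)~.
\end{equation}

This value does not change if we add a positive and a negative point at the same place. Indeed, every old pairing extends at no cost. Conversely, take a new pairing in which the two added points are not paired with each other. If the added positive point is not the root, pair their two partners and use the triangle inequality. If it is the root, make the partner of the added negative point the root and use $\gamma_a\cdot z\leq|z|_\gamma$.

Hence $v_a(x)$ depends only on the $0$-chain $\sum_i\epsilon_i\delta_{u_i(x)}$. So $v_a$ is continuous and piecewise affine, with gradient bounded by a multiple of $\max_b|\gamma_b|$. Define
\[
 v=\frac1k\sum_{a=1}^k\BE[v_a\gamma_a]~.
\]
Where $N=1$, we have $v_a=\gamma_a\cdot u_1$ and $v=u_1$.

{\textit{Step 2: the differential of $v$}.}
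Fix the Gaussian vectors. For almost every $x$, every choice that attains one of the maxima above at $x$ continues to do so near $x$. At such a point, select for each pair an index $b$ attaining its cost. For each $a$, select a maximizer in \eqref{eqn:va} among the pairings of Lemma~\ref{lem:pairing}. All these choices are from finite lists and can be made measurably. Then
\[
 \dd v_a=\sum_{i=1}^Ns_{ia}\,\gamma_{b(i,a)}^T\,\dd u_i~,\qquad s_{ia}=\pm1~.
\]
Here $b(i,a)=a$ if $i$ is the root, and otherwise $b(i,a)$ is the index selected for the pair containing $i$. Thus $\dd v=\sum_i(t_iI+R_i)\dd u_i$, where
\[
 t_iI+R_i=\frac1k\sum_a\BE\bigl[s_{ia}\gamma_a\gamma_{b(i,a)}^T\bigr]\quad\text{and}\quad t_i=\frac1k\sum_a\BE\bigl[s_{ia}\mathbf 1_{\{b(i,a)=a\}}\bigr]~.
\]

{\textit{Step 3: the estimates}.}
Clearly $|t_i|\leq1$. We count the $(i,a)$ with $b(i,a)=a$. The roots contribute $k$. At most $N-1$ pairs occur, and each contributes its two members for at most one value of $a$. The total is at most $k+2(N-1)$, which gives the bound on $\sum_i|t_i|$.

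For any matrix $H$ with $|H|=1$,
\[
 \ip{R_i}{H}\leq\BE\bigl|\gamma_1\cdot H\gamma_1-\tr H\bigr|+\BE\max_{b\neq1}|\gamma_1\cdot H\gamma_b|~.
\]
The first term is at most $\sqrt2$, since $\gamma_1\cdot H\gamma_1$ has variance at most $2$. Conditionally on $\gamma_1$, the variables in the second term are centered Gaussians of variance $|H^T\gamma_1|^2$. So that term is at most $\sqrt{2\log2k}\;\BE|H^T\gamma_1|\leq\sqrt{2\log2k}$.
\end{proof}

\subsection{The mass inequality}

Let $\CA^*(Z)=\sup_X\bigl(\ip ZX-\CA(X)\bigr)$ be the Legendre transform of $\CA$. It is even and convex, with minimum $\CA^*(0)=-1$.

\begin{lem}\label{lem:dual}
Let $r\geq3$, $\rank Y\leq r$ and $\|Y\|\leq1/(20\log r)$. If $N\geq3$ and $t_i,R_i$ satisfy the bounds of Proposition~\ref{prop:selection} with $k=4r$, then
\[
 \sum_{i=1}^N\CA^*(t_iY+R_i^TY)\leq\CA^*(Y)~.
\]
\end{lem}

\begin{proof}
We have $|R_i|\leq4\sqrt{\log r}$, so $|R_i^TY|\leq1/(5\sqrt{\log r})$. Hence $Z_i=t_iY+R_i^TY$ satisfies $\|Z_i\|\leq\frac12$ and $|Z_i|\leq\frac34\sqrt r$.

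By \eqref{eqn:coercive}, the supremum defining $\CA^*(Z_i)$ is attained at some $X$, and $Y(X)=Z_i$. By \eqref{eqn:y}, $\sin\theta_1\leq\frac12$, so $\|X\|^2\leq\frac13$. Together with \eqref{eqn:log}, this gives $|Z_i|\geq\frac34|X|e^{|X|^2/4}$. It follows that $|X|\leq\sqrt{2\log r}$. Therefore
\[
 \CA^*(Z_i)\leq\CA^*(t_iY)+|R_i^TY|\,|X|\leq|t_i|\bigl(\CA^*(Y)+1\bigr)-1+\tfrac13~.
\]
By \eqref{eqn:coercive}, $0\leq\CA^*(Y)+1\leq r$. Summing over $i$,
\[
 \sum_i\CA^*(Z_i)\leq\CA^*(Y)+1+\frac{N-1}2-\frac{2N}3=\CA^*(Y)-\frac{N-3}6~.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:currents}]
Write $Y=Y(\dd F)$. By Proposition~\ref{prop:support}, $\CA^*(Y)=\ip Y{\dd F}-\CA(\dd F)$. Let $T$ be admissible over $U\Subset\Om$, and let $v$ be given by Proposition~\ref{prop:selection} with $k=4r$. Almost everywhere,
\[
 \ip Y{\dd v}\leq\sum_i\CA(\dd u_i)+\CA^*(Y)~.
\]
For $N=1$ this is the definition of $\CA^*$. For $N\geq3$ it follows from Lemma~\ref{lem:dual}, because $\ip Y{\dd v}=\sum_i\ip{t_iY+R_i^TY}{\dd u_i}$. Since $\dv Y=0$, integration gives
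\begin{equation}\label{eqn:mass}
 \int_U\sum_i\CA(\dd u_i)\geq\int_U\CA(\dd F)+\int_{\partial U}(Y\nu)\cdot(F_T-F)~,
\end{equation}
where $\nu$ is the outer unit normal.

Now let $Z$ be an integral cycle with compact support in $\Om\times\BR^m$. Choose polyhedral open sets $U_0\Subset U\Subset\Om$ with $\spt Z\subset U_0\times\BR^m$. Let $F'$ be a piecewise affine map close to $F$ in $W^{1,\infty}$ near $\overline U$.

Take the part of $\Sigma+Z$ over $U_0$, and add the thin vertical strip over $\partial U_0$ that joins $F$ to $F'$. The result has polyhedral boundary. By polyhedral approximation \cite[4.2.20--21]{Federer}, we may replace it by an integral polyhedral chain with the same boundary, nearby support, and almost no more mass. Attach the graph of $F'$ outside $U_0$. Finally, apply a small generic shear $(x,y)\mapsto(x+Sy,y)$, so that every face projects injectively.

This produces admissible chains $T$ whose masses over $U$ exceed that of $\Sigma+Z$ by arbitrarily little, and for which $F_T$ is arbitrarily close to $F$ on $\partial U$. The theorem follows from \eqref{eqn:mass}.
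\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $K=(\log r-4\log\log r)/r$. If $\ld_1\ld_2\leq K$, then by \eqref{eqn:y},
\[
 \|Y\|=y_1\leq\ld_1\exp\bigl(\tfrac r2\min\{\ld_1^2,K^2/\ld_1^2\}\bigr)~.
\]
The right-hand side increases for $\ld_1\leq\sqrt K$, and its logarithm is convex in $\log\ld_1$ for $\ld_1\geq\sqrt K$. At $\ld_1=\sqrt K$ it is at most $(\log r)^{-3/2}$. At $\ld_1=1/(30\log r)$ it is $(1+o(1))/(30\log r)$. So Theorem~\ref{thm:currents} applies for large $r$, and in particular $L_r^2\geq K$. Theorem~\ref{thm:example}, proved below, gives $L_r^2\leq K_r$. By \eqref{eqn:Kr}, $K_r\leq(\log r)/r$ for large $r$.
\end{proof}

\section{Minimal Graphs That Do Not Minimize Area}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. The domain has many holes, and the flux out of each hole exceeds its perimeter. One then gains area by lifting the graph near the holes and reattaching it with almost vertical tubes. For other examples in which vertical pieces appear in higher codimension, see Mooney and Savin \cite{MS}.

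Let $n=r\geq3$ and $m=n+1$, and let $e$ be the last basis vector of $\BR^m$. Fix $\ld=\tan\theta$ and $\ld'$ with $\sqrt{K_r}<\ld<\ld'<\min\{\sqrt K,1\}$. By \eqref{eqn:Kr},
\[
 q:=\ld(1+\ld^2)^{(n-2)/2}>1~.
\]

\subsection{One hole}

\begin{lem}\label{lem:radial}
There is a smooth solution $F_*$ on a neighborhood of $\{|x|\geq1\}$ such that $\|\dd F_*\|\leq\ld$ for $|x|\geq1$ and $Y(\dd F_*)x=qe$ for $|x|=1$. Moreover, for some matrix $P$, the $j$-th derivatives of $F_*(x)-Px$ are $O(|x|^{2-n-j})$ for $j=0,1,2$.
\end{lem}

\begin{proof}
A curve $(\rho,\chi,\phi)$ in $\BR^3$ generates the submanifold $\{(\rho\omega,\chi\omega,\phi):\omega\in S^{n-1}\}$. Write $(\rho,\chi)=R(\cos\vartheta,\sin\vartheta)$. The submanifold is minimal when the curve is critical for $\int R^{n-1}\dd s$, where $s$ is arclength.

Take the critical curve that starts at $(1,\ld,0)$ with velocity $(\cos\theta,0,\sin\theta)$. The quantities $R^{n-1}\dot\phi$ and $R^{n+1}\dot\vartheta$ are conserved. With $\tau=R(0)/R$,
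\[
 \dot\phi=\tau^{n-1}\sin\theta~,\qquad R\dot\vartheta=-\tau^n\sin\theta\cos\theta~.
\]
As long as $\tau\leq1$, we have $\tau^{2n-2}+\tau^{2n}\leq2\tau^n$, and hence
\[
 \dot R^2=1-\tau^{2n-2}\sin^2\theta-\tau^{2n}\sin^2\theta\cos^2\theta\geq(1-\tau^n\sin^2\theta)^2~.
\]
So $\dot R\geq1-\tau^n\sin^2\theta\geq\cos^2\theta$ for all $s\geq0$. The angle $\vartheta$ decreases by at most $\ld\int\tau^n\dd R/R=\ld/n<\theta$. Thus $0<\vartheta\leq\theta$.

The equation $(R^{n-1}\dot\chi)^{\cdot}=(n-1)R^{n-3}\chi$ now gives $\dot\chi\geq0$. Let $\alpha\in[0,\frac\pi2)$ be the angle between $(\dot\rho,\dot\chi)$ and the radial direction. The polar angle of $(\dot\rho,\dot\chi)$ is $\vartheta-\alpha$, which lies in $[0,\theta-\alpha]$. Therefore
\[
 \dot\rho\geq|(\dot\rho,\dot\chi)|\cos(\theta-\alpha)=\dot R\cos\theta-R\dot\vartheta\sin\theta\geq\cos\theta~.
\]
It follows that the submanifold is the graph of $F_*(x)=(\chi x/|x|,\phi)$, with $\rho=|x|$. Its singular values are $\tan\vartheta$ and $\sqrt{1-\dot\rho^2}/\dot\rho$, and both are at most $\ld$.

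On $|x|=1$, all singular values equal $\ld$ and $(\dd F_*)x=\ld e$, which gives the flux. Finally, $\vartheta$ and $\phi$ are analytic in $1/R$ near $R=\infty$, and differ from their limits by $O(R^{-n})$ and $O(R^{2-n})$. Subtracting a constant from $\phi$ gives the asymptotics.
\end{proof}

\subsection{A periodic layer of holes}

Let $M_D=(\BR/2D\mathbb Z)^{n-1}\times\BR$, with last coordinate $t$, and let $Q=q\,|S^{n-1}|$.

\begin{lem}\label{lem:periodic}
For large $D$, there is a smooth solution $F$ on a neighborhood of $M_D\setminus B_1$ with $\|\dd F\|<\ld'$ and $\int_{\partial B_1}Y(\dd F)x=Qe$.
\end{lem}

\begin{proof}
By \eqref{eqn:Hessian}, $D^2\CA$ is positive definite on $\{\|X\|<1\}$. So there is a smooth, uniformly convex function $\tilde\CA$ on $\BR^{m\times n}$, with bounded second and third derivatives, that equals $\CA$ on $\{\|X\|\leq\ld'\}$.\footnote{Take a smooth, uniformly convex $\psi$ with bounded second and third derivatives such that $\{\|X\|\leq\ld'\}\subset\{\psi<1\}$ and $\{\psi\leq3\}\subset\{\|X\|<1\}$. Cut off $\CA$ between $\psi=2$ and $\psi=3$, and add a large multiple of $g(\psi)$, where $g$ is smooth and convex, vanishes on $(-\infty,1]$, and has slope one on $[2,\infty)$.} Let $\tilde Y=D\tilde\CA$.

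Fix $\sigma>0$ such that $F_*$ is a solution with $\|\dd F_*\|<\ld'$ on $\{|x|\geq1-\sigma\}$, and extend it smoothly to $\BR^n$. By the inverse function theorem, there are vectors $b_\pm=O(D^{1-n})$ with
\[
 Y(P+b_\pm\otimes e_n)e_n=Y(P)e_n\pm\tfrac12Q(2D)^{1-n}e~.
\]
Let $\zeta$ be a smooth cutoff equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. On $M_D$, define
\[
 F_0=Px+\zeta(|x|/D)(F_*-Px)+\bigl(1-\zeta(t/2D)\bigr)\,t\,b_{\pm}\qquad(\pm t\geq0)~.
\]
Here, and in the statement of the lemma, maps on $M_D$ are understood to be periodic after subtracting $Px$.

We have $\dv\tilde Y(\dd F_0)=h+\mathcal E$, where $h$ is supported in $\overline{B_{1-\sigma}}$ and has integral $Qe$, and $\mathcal E=O(D^{-n})$ is supported in $\{|t|\leq2D\}$. By the choice of $b_\pm$, $\int\mathcal E=0$. The Poincar\'e inequality on $\{|t|\leq2D\}$ gives
\[
 \Bigl|\int\mathcal E\cdot w\Bigr|\leq CD^{1-n/2}\|\dd w\|_{L^2}
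\]
for periodic $w$, with $C$ independent of $D$. Minimize the uniformly convex functional
\[
 \int_{M_D}\tilde\CA(\dd F_0+\dd w)-\tilde\CA(\dd F_0)-\ip{\tilde Y(\dd F_0)}{\dd w}+\mathcal E\cdot w
\]
over periodic $w$ with $\dd w\in L^2$. The minimizer satisfies $\|\dd w\|_{L^2}\leq CD^{1-n/2}$, and $F=F_0+w$ solves $\dv\tilde Y(\dd F)=h$.

Since $\tilde Y$ is strongly monotone with bounded first and second derivatives, \eqref{eqn:Taylor} and \eqref{eqn:Cacc} hold away from $\spt h$. The second derivatives of $F_0$ are bounded independently of $D$. Apply Lemma~\ref{lem:eps} on balls of a small fixed radius centered in $M_D\setminus B_1$, and then take $D$ large. We find that $F$ is smooth with $\|\dd F\|<\ld'$ near $M_D\setminus B_1$. There $\tilde Y(\dd F)=Y(\dd F)$, and the flux through $\partial B_1$ is $\int h=Qe$.
\end{proof}

\subsection{The competitor}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
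Fix $D$ and $F$ as in Lemma~\ref{lem:periodic}, and fix $\rho_1\in(1,2)$ with $\rho_1^{n-1}<q$. Let $J\subset(1,\rho_1)$ be a closed interval. Let $\alpha$ be a smooth function that vanishes on $J$ and equals $1$ outside a compact subset of $(1,\rho_1)$. Let $\beta$ be smooth and non-decreasing, equal to $0$ to the left of $J$ and to $1$ to its right. For large $\delta$, define on $M_D\setminus B_1$
\[
 G=\alpha(|x|)\,F+\delta\,\beta(|x|)\,\zeta(t/\delta^2)\,e~.
\]
Then $G=F$ near $\partial B_1$ and for $|t|\geq\delta^2$. Below, $C$ is independent of $\delta$.

Where $|x|\in J$, the differential $\dd G$ has rank at most one and $\CA(\dd G)\leq1+\delta\beta'$. On the rest of $B_{\rho_1}\setminus B_1$, $\dd G$ does not depend on $\delta$. So the area of $G$ over $B_{\rho_1}\setminus B_1$ is at most $C+\delta\rho_1^{n-1}|S^{n-1}|$.

Outside $B_{\rho_1}$, the difference $\dd G-\dd F$ is $O(1/\delta)$ and is supported in a set of volume $O(\delta^2)$. By Taylor's formula and the divergence theorem,
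\[
 \int_{M_D\setminus B_{\rho_1}}\CA(\dd G)-\CA(\dd F)\leq\int_{M_D\setminus B_{\rho_1}}\ip{Y(\dd F)}{\dd G-\dd F}+C=-\delta Q+C~.
\]
The total change in area is at most $C-\delta(q-\rho_1^{n-1})|S^{n-1}|$. Fix $\delta$ so that this is at most $-1$.

Lift $F$ and $G$ to $\BR^n$. Let $\Om$ be the box $\bigl(-(2k+3)D,(2k+3)D\bigr)^{n-1}\times(-2\delta^2,2\delta^2)$ with the closed unit balls about the lattice points removed. Cut off $G-F$ across the outermost layer of period cells, so that it has compact support in $\Om$. The resulting perturbation changes the area by at most $-(2k+1)^{n-1}+O(k^{n-2})$, which is negative for large $k$.
\end{proof}

\section{Lipschitz Solutions to the Minimal Graph System}\label{sec:Lipschitz}

In this section we prove Theorem~\ref{thm:LO}. Near a point where Theorem~\ref{thm:graphs} does not apply, we consider a limiting gradient $P$ of small slope and largest area. A suitable blow-up is affine on a ball. We then use a positive, divergence-free tensor to spread this information to a larger ball. The last step is an elementary case of the positivity of adjoint solutions of non-divergence equations, studied by Bauman \cite{Bauman} and by Fabes and Stroock \cite{FS}.

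Let $\eta>0$ be a small absolute constant, and put $\vep=\eta^2$. Call a matrix $X$ \emph{flat} if $\|X\|\leq\eta$. Call it \emph{steep} if it satisfies \eqref{eqn:class} and $\|X\|\geq\eta$. A steep matrix has $\sum_{j\geq2}\ld_j^2\leq\eta^2$, so \eqref{eqn:y} and \eqref{eqn:mu} give
\begin{equation}\label{eqn:steep}
 \mu(X)\leq1~,\quad|Y(X)|\leq2~,\quad\CA(X)-\ip{Y(X)}X\leq2~,\quad\sum_{k\geq2}|\Lambda^kX|^2\leq1~.
\end{equation}
Here $|\Lambda^kX|^2$ is the sum of the squares of the $k\times k$ minors. Let
\[
 \CU=\bigl\{P:\|P\|<\eta~,\ \CA(P)>1/(2\eta)\bigr\}~.
\]
The theorem is local, so we assume that $F$ is a weak solution satisfying \eqref{eqn:class} and $|\dd F|\leq L$.

\subsection{A Caccioppoli inequality}

\begin{lem}\label{lem:Cacc}
The hypotheses of Lemma~\ref{lem:eps} hold for $F$, with $\mathcal Y=Y$, the set $\CU$ above, and $C_0=C_0(n,m,L)$.
\end{lem}

\begin{proof}
By \eqref{eqn:Hessian} and the Lipschitz bound, only \eqref{eqn:Cacc} needs proof. Let $P\in\CU$ and $X=\dd F(x)$. We claim that, for some $c=c(n,m,L)>0$,
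\[
 \CA(P)\geq\CA(X)+\ip{Y(X)}{P-X}+c|X-P|^2~.
\]
For flat $X$ this follows from \eqref{eqn:Hessian}. For steep $X$, \eqref{eqn:steep} and \eqref{eqn:log} give
\[
 \CA(X)+\ip{Y(X)}{P-X}\leq2+4\sqrt{\log\CA(P)}\leq\CA(P)-1~,
\]
and $|X-P|$ is bounded. This proves the claim.

By the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
\[
 \CA(X)\geq\frac{\det(I+P^TX)}{\CA(P)}=\CA(P)+\ip{Y(P)}{X-P}+\mathcal N(X-P)~,
\]
where $\mathcal N$ is a linear combination of minors of order at least two. With $\psi=F-\ell$, the two inequalities give
\[
 c|\dd\psi|^2\leq\ip{Y(\dd F)-Y(P)}{\dd\psi}-\mathcal N(\dd\psi)~.
\]
Multiply by the square of a cutoff function $\zeta$ and integrate by parts, using the equation and the divergence structure of minors. This gives $\int\zeta^2|\dd\psi|^2\leq C\int\zeta|\dd\zeta||\psi||\dd\psi|$, and \eqref{eqn:Cacc} follows.
\end{proof}

\subsection{A positive divergence-free tensor}

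Fix $P\in\CU$, and choose coordinates in which it is diagonal with entries $a_j\geq0$. Put $a_j=0$ for $j>\min\{m,n\}$. Write
\[
 \CA_0=\CA(P)~,\qquad G=I+P^TP~,\qquad s=|P|^2~.
\]
By \eqref{eqn:log}, $2\leq s\leq4\log\CA_0$. In this subsection all constants are absolute, and $O(\cdot)$ refers to the operator norm.

Let $\cof W$ be the cofactor matrix, which is $(\det W)W^{-T}$ for invertible $W$. Denote the rows of $X$ by $X_j$, and the wedge product of the rows indexed by a set $J$ by $X_J$. The Cauchy--Binet formula gives $\xi'\cdot\cof(I+P^TX)\xi=\sum_J\ip{\xi'\wedge P_J}{\xi\wedge X_J}$. Since $\sum_J|P_J|^2=\CA_0^2$,
\begin{equation}\label{eqn:cof}
 \bigl\|\cof(I+P^TX)-I-\mathcal L(X)\bigr\|\leq\CA_0\Bigl(\sum_{k\geq2}|\Lambda^kX|^2\Bigr)^{1/2}~,
\end{equation}
where $\mathcal L(X)=\tr(P^TX)I-X^TP$. The term $\mathcal L$ is unbounded on steep matrices. The next lemma will cancel it.

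\begin{lem}\label{lem:Q}
There is a homogeneous quadratic map $\CQ:\BR^{m\times n}\to\BR^{n\times n}$ with $D\CQ(P)=\mathcal L$ and $\|\CQ(X)\|\leq3|\Lambda^2X|$, such that the rows of $\CQ(\dd\psi)$ are divergence-free for every Lipschitz map $\psi$.
\end{lem}

\begin{proof}
Fix $i$. For $j\neq i$, let $d_j=s-a_i^2-2a_j^2\geq\frac23s$. Set
\[
 \kappa=\Bigl(1+\sum_{l\neq i}\frac{a_l^2}{d_l}\Bigr)^{-1}~,\qquad c^i_{jl}=\kappa\,a_ja_l\Bigl(\frac1{d_j}+\frac1{d_l}\Bigr)~.
\]
Then $0\leq c^i_{jl}\leq3a_ja_l/s$, and a direct computation gives $\sum_{l\neq i,j}c^i_{jl}a_l=a_j$. Define
\[
 \bigl(\CQ(X)\xi\bigr)_i=\sum_{j<l,\ j,l\neq i}c^i_{jl}\,(\xi\wedge X_j\wedge X_l)(e_i,e_j,e_l)~.
\]
Each row of $\CQ(\dd\psi)$ is a combination of cross products of two gradients in three of the variables, so it is divergence-free. The norm bound follows from the Cauchy--Schwarz inequality, because $\sum_{j<l}(c^i_{jl})^2\leq9$. Finally,
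\[
 \bigl(D\CQ(P)[X]\xi\bigr)_i=\sum_{j\neq i}\Bigl(\sum_{l\neq i,j}c^i_{jl}a_l\Bigr)(X_{jj}\xi_i-X_{ji}\xi_j)=\bigl(\mathcal L(X)\xi\bigr)_i~.\qedhere
\]
\end{proof}

Now define
\begin{equation}\label{eqn:B}
 \mathcal B(X)=G^{-1}-\frac{P^TY(X)}{\CA_0}-\frac{I-P^TP}{\CA_0^2}\Bigl(\cof(I+P^TX)+\CQ(X-P)\Bigr)~.
\end{equation}
The rows of $\mathcal B(\dd F)$ are divergence-free. This follows from the minimal graph system, the Piola identity for the map $x+P^TF$, and Lemma~\ref{lem:Q}.

\begin{prop}\label{prop:B}
One has $\mathcal B(P)=0$. Suppose that $X$ is steep, or that $X$ is flat and $\CA(X)\leq\CA_0$. If $\eta$ is small enough, then
\[
 \tfrac12\varrho\,I\leq\sym\mathcal B(X)\leq2\varrho\,I\quad\text{for some }\varrho\geq1-e^{-|X-P|^2/4}~.
\]
\end{prop}

\begin{proof}
The identity $\mathcal B(P)=0$ follows from $Y(P)=\CA_0PG^{-1}$ and $\cof G=\CA_0^2G^{-1}$.

{\textit{Case 1: $X$ is steep}.}
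Since $\CQ(X-P)=\CQ(X)-\mathcal L(X)+\CQ(P)$, the linear terms in the last factor of \eqref{eqn:B} cancel. By \eqref{eqn:steep}, \eqref{eqn:cof} and Lemma~\ref{lem:Q}, that factor has norm at most $4+3s+\CA_0\leq C\CA_0$. Also $|Y(X)|\leq2$. So $\mathcal B(X)=I+O(\eta)$, and we take $\varrho=1$.

{\textit{Case 2: $X$ is flat and $\CA(X)\leq\CA_0$}.}
Write
\begin{gather*}
 H=X-P~,\qquad W=I+P^TX~,\qquad\hat X=X(I+X^TX)^{-1}~,\\
 p=\CA(X)/\CA_0~,\qquad q=\det W/\CA_0^2~.
\end{gather*}
As a function of $X$, $\log(p/q)$ vanishes to first order at $P$. On the convex set of flat matrices its Hessian is at least $\frac12$. Indeed, \eqref{eqn:Hessian} applies to $\log p$, and the Hessian of $-\log q$ in a direction $H'$ is $\tr\bigl((W^{-1}P^TH')^2\bigr)\geq-2\eta^2|H'|^2$. Hence
\begin{equation}\label{eqn:pq}
 0<q\leq p\,e^{-|H|^2/4}\leq p\leq1~,\qquad q|H|^2\leq4q\log(1/q)\leq4(1-q)~.
\end{equation}

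Rearranging \eqref{eqn:B},
\begin{equation}\label{eqn:B-flat}
 \mathcal B(X)=(1-q)G^{-1}-(p-q)P^T\hat X-q\,\mathcal R(X)-\CA_0^{-2}(I-P^TP)\CQ(H)~,
\end{equation}
where $\mathcal R(X)=P^T\hat X+(I-P^TP)W^{-T}-G^{-1}$. We show that the symmetric parts of the last three terms are $O(\eta)(1-q)$.

For the first of them, use $0\leq p-q\leq1-q$. For the second, $\mathcal R(P)=0$, and differentiation gives
\[
 D\mathcal R(P)[H]=G^{-1}(P^TH-H^TP)G^{-1}~,
\]
which is skew-symmetric. On flat matrices, $\|D^2\mathcal R[H,H]\|\leq C\eta\|H\|^2$, since every term contains a factor $P$. Thus $q\|\sym\mathcal R(X)\|\leq C\eta\,q|H|^2\leq C\eta(1-q)$ by \eqref{eqn:pq}.

For the third, \eqref{eqn:log} gives $|H|^2\leq16\log\CA_0$. So $1-q\geq1-e^{-|H|^2/4}\geq c|H|^2/\log\CA_0$, and
\[
 \CA_0^{-2}\|\CQ(H)\|\leq3\CA_0^{-2}|H|^2\leq C\,\frac{\log\CA_0}{\CA_0^2}\,(1-q)\leq C\eta(1-q)~.
\]
Therefore \eqref{eqn:B-flat} gives $\sym\mathcal B(X)=(1-q)(I+O(\eta))$, and we take $\varrho=1-q$.
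\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem~\ref{thm:LO}]
A smooth solution is stationary, so it suffices to prove smoothness. Suppose that $F$ is not smooth in any neighborhood of a point $x_0$.

{\textit{Step 1: the extremal gradient}.}
Let
\[
 \CA_0=\lim_{\rho\to0}\ \esssup_{B_\rho(x_0)}\ \CA(\dd F)\,\mathbf 1_{\{\|\dd F\|\leq\eta\}}~.
\]
A flat matrix has $\|Y(X)\|\leq\eta\CA(X)$, and a steep one has $\|Y(X)\|\leq1$ by \eqref{eqn:steep}. If $\CA_0<1/\eta$, Theorem~\ref{thm:graphs} would show that $F$ is smooth near $x_0$. So $\CA_0\geq1/\eta$.

Choose Lebesgue points $x_j\neq x_0$ of $\dd F$ with $x_j\to x_0$ and $\dd F(x_j)\to P$, where $P$ is flat and $\CA(P)=\CA_0$. The matrix $P$ satisfies \eqref{eqn:class} and $|P|^2\geq2$. Hence $\|P\|\leq\eta^2$ and $P\in\CU$.

{\textit{Step 2: a blow-up that is affine on a ball}.}
By Lemma~\ref{lem:Cacc}, we may apply Lemma~\ref{lem:eps} with $\mathcal P=\{P\}$. Decrease $\vep_0$ so that its conclusion implies $\|\dd F\|<\eta$ on the smaller ball.

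Let $E_j(\rho)$ be the mean of $|\dd F-P|^2$ over $B_\rho(x_j)$. For large $j$, it is less than $\vep_0$ when $\rho$ is small. It exceeds $\vep_0$ at $\rho=4|x_j-x_0|$, since $F$ is not smooth near $x_0$. So there are $\rho_j\to0$ with $E_j(\rho_j)=\vep_0$. The rescaled maps $F_j(x)=\rho_j^{-1}\bigl(F(x_j+\rho_jx)-F(x_j)\bigr)$ satisfy
\begin{equation}\label{eqn:excess}
 \int_{B_1}|\dd F_j-P|^2=\vep_0|B_1|~.
\end{equation}

By Lemma~\ref{lem:eps}, a subsequence converges in $C^3(B_{1/2})$ to a solution $F_\infty$. It satisfies $\|\dd F_\infty\|\leq\eta$, $\CA(\dd F_\infty)\leq\CA_0$ and $\dd F_\infty(0)=P$. On its graph, let $h_{\alpha jk}$ denote the second fundamental form in the singular value frame. The formula of Wang \cite{Wang} reads
\[
 \Delta\log\CA(\dd F_\infty)=|h|^2+\sum_{i,j,k}\ld_i\ld_jh_{ijk}h_{jik}\geq(1-\eta^2)|h|^2~.
\]
By the strong maximum principle, $h=0$. Thus $\dd F_j\to P$ uniformly on $B_{1/2}$.

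{\textit{Step 3: propagation to $B_1$}.}
Let $\mathcal K$ be the compact set of matrices with $|X|\leq L$ to which Proposition~\ref{prop:B} applies. By the definition of $\CA_0$, the distance from $\dd F_j$ to $\mathcal K$ tends to zero in $L^\infty(B_1)$.

Let $k=8n+5$ and $\varphi=(1-|x|^2)^k$, so that
\[
 D^2\varphi=2k(1-|x|^2)^{k-2}\bigl(2(k-1)\,x\otimes x-(1-|x|^2)I\bigr)~.
\]
For $\frac12\leq|x|\leq1$ and $X\in\mathcal K$, Proposition~\ref{prop:B} gives
\[
 \ip{\mathcal B(X)}{D^2\varphi}\geq2k(1-|x|^2)^{k-2}\Bigl(\frac{k-1}4-2n\Bigr)\varrho\geq c\,(1-|x|^2)^{k-2}|X-P|^2
\]
with $c=c(L)>0$. Since $\mathcal B(\dd F_j)$ is divergence-free and $\nabla\varphi$ vanishes on $\partial B_1$, we have $\int_{B_1}\ip{\mathcal B(\dd F_j)}{D^2\varphi}=0$. The contribution of $B_{1/2}$ tends to zero by Step 2. Hence
\[
 \int_{B_1}(1-|x|^2)^{k-2}|\dd F_j-P|^2\longrightarrow0~.
\]
As the $\dd F_j$ are uniformly bounded, this contradicts \eqref{eqn:excess}.
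\end{proof}

\end{document}
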